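\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\us}{\underline{s}}
\newcommand{\ut}{\underline{t}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title{Parabolic-singular Koszul duality for the category $\cO$
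via base change}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the integral parabolic-singular blocks of the
category $\cO$ are standard Koszul for the natural grading, and that Koszul
duality exchanges the parabolic and the singular datum. It rests on two base
change formulae over the coinvariant algebra. The Kazhdan-Lusztig Theorem is
assumed. Soergel's Koszul self-duality is not: it is proved along the way.
\end{abstract}

\section{Introduction and preliminaries}\label{s1}

Throughout, $\fg=\fn_-\oplus\fh\oplus\fn_+$ is a complex semi-simple Lie
algebra. Its Weyl group $W$ has length function $\ell$, longest element $w_0$,
and Bruhat order $<$ with minimum $e$. The letters $G$ and $H$ stand for
subgroups of $W$ generated by simple reflections. We write
\begin{itemize}
\item $W_G$ for the set of longest representatives of $W/G$, $W^H$ for the set
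of shortest representatives of $H\backslash W$, and $W_G^H=W_G\cap W^H$;
\item $\lambda$ for an integral weight with $\lambda+\rho$ dominant and with
dot-stabilizer $G$ (we take $\lambda=0$ if $G$ is trivial);
\item $\fp\supset\fl\supset\fh$ for the standard parabolic and Levi
subalgebras given by $H$;
\item $\cO_G^H$ for the category of locally $\fp$-finite modules in the block
$\cO_\lambda$;
\item $L_G^H(w)$, $\Delta_G^H(w)$, $\nabla_G^H(w)$, $P_G^H(w)$, where
$w\in W_G^H$, for the simple, standard, costandard and indecomposable
projective objects of this highest weight category attached to the weight
$w\cdot\lambda$.
\end{itemize}
A trivial subgroup is dropped from the notation, and dropping $w$ means taking
the direct sum over all $w$. The usual duality is denoted by $\star$. We put
$\Ext(X,Y)=\bigoplus_n\Hom(X,Y[n])$, computed in the bounded derived category,
and $M\langle k\rangle_n=M_{n+k}$ for a graded module $M$. Consider the algebras
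\[
A_G^H=\End(P_G^H),\qquad E_G^H=\Ext_{\cO_G^H}(L_G^H,L_G^H).
\]
Both have obvious idempotents $\eps_w$, $w\in W_G^H$. We identify $\cO_G^H$
with the category of finite-dimensional right $A_G^H$-modules. We have
$A_G^H=A_G/(\eps_w:w\notin W^H)$, and $Z_H=-\otimes_{A_G}A_G^H$ is Zuckerman's
functor of taking the largest quotient in $\cO_G^H$. The algebra $A_G^H$ has a
\emph{natural} grading, recalled below. It is \emph{standard Koszul} if the
grading is positive, the standard modules have linear projective resolutions,
and the costandard modules have linear injective coresolutions.

\begin{theorem}\label{main}
For all $G$ and $H$ the following holds.
\begin{enumerate}[(i)]
\item With its natural grading, $A_G^H$ is Koszul and standard Koszul.
\item There is an isomorphism of graded algebras $A_G^H\cong E_{w_0Hw_0}^G$
which maps $\eps_w$ to $\eps_{w^{-1}w_0}$. Thus $A_G^H$ and $A^G_{w_0Hw_0}$ are
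Koszul dual.
\end{enumerate}
\end{theorem}

Koszulity and the duality were established geometrically: by Soergel
\cite{So1} for trivial $G$ and $H$, by Beilinson, Ginzburg and Soergel
\cite{BGS} when one of them is trivial, and by Backelin \cite{Ba} in general.
Mazorchuk \cite{Ma} gave an algebraic treatment of the statement above. He
assumes both the Kazhdan-Lusztig Theorem and Soergel's self-duality, and works
with linear complexes of tilting modules, Ringel duality and properly
stratified algebras. Later geometric treatments \cite{BY,SVV} cover Kac-Moody
algebras. The regular case has also been obtained from complexes of Soergel
bimodules \cite{Mk}.

Our proof needs no sheaves, tilting modules or stratified algebras. Let $C$ be
the coinvariant algebra. In Section~\ref{s2} we show that a corner of $A$
equals $C\otimes_{C^G}A_G$ and that a corner of $E$ equals
$C\otimes_{C^G}E^G$. In Section~\ref{s3} base change for extensions, applied to
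one simple reflection at a time, gives $A\cong E$. This isomorphism identifies
the two corners. Hence $A_G$ and $E^G$ become subalgebras of one algebra, with
the same dimension and the same components of degrees $0$ and $1$. In
Section~\ref{s4} we conclude that they coincide, so no resolution has to be
constructed in a singular block. Section~\ref{s5} is linear algebra. A reader
who accepts the regular case may skip the proofs in Section~\ref{s3}.

Several ideas are borrowed. Section~\ref{s3} carries the hypercohomology
argument of \cite{So1,So2} over to relative Lie algebra cohomology, using the
parity arguments of \cite{CPS}. It is guided by the duality between Zuckerman
and translation functors, which in \cite{RH,MOS} is a consequence of Koszul
duality. Proposition~\ref{ext} is a form of the Leray-Hirsch Theorem. The
deduction of Backelin's Theorem from the quadratic dual of a corner algebra is
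the idea of \cite{Ma}. All these steps are proved below.

\subsection*{Prerequisites}

Besides textbook facts on $\cO$ (translation functors, the BGG resolution and
Kostant's theorem on $\fn$-cohomology, see \cite{Hu}) we use the following.

\medskip\noindent
\textbf{(KL)} \emph{The Kazhdan-Lusztig Theorem} \cite{BB,BK}, in Vogan's form
\cite[8.11]{Hu}: $\Ext^n(\Delta(x),L(y))=0$ unless $n\equiv\ell(x)-\ell(y)$.
All congruences are modulo $2$.

\medskip\noindent
\textbf{(S)} \emph{Soergel's description of projective modules}
\cite[Struktursatz~9, Theorem~10]{So1}. Let $C=S(\fh)/(S(\fh)^W_+)$, with
$\fh\cong\fh^*$ in degree $2$. It is free of rank $|G|$ over the invariants
$C^G$, with a basis consisting of $1$ and homogeneous elements of degree at
least $2$. There are functors $\V_G:\cO_G\to C^G\text{-mod}$, fully faithful on
projective modules, such that
\[
\V\Delta(e)=\C,\qquad \V\theta_s\cong C\otimes_{C^s}\V,\qquad
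\V\theta^{out}\cong C\otimes_{C^G}\V_G .
\]
Here $\theta_s$ is translation through the $s$-wall and $\theta^{out}$ is
translation out of the $G$-wall.

\medskip\noindent
\textbf{(C)} \emph{The Cartan-Borel Theorem} \cite{Bo}. For
$\fa\in\{\fg,\fp,\fl\}$ and $\fk\in\{\fl,\fh\}$ let $\Ext_{\fa,\fk}$ refer to
the category of $\fa$-modules that are sums of finite-dimensional simple
$\fk$-modules. It is computed by relative Lie algebra cohomology
\cite[Chapter~I]{BW}. The restriction maps
\[
\Ext_{\fg,\fl}(\C,\C)\to\Ext_{\fg,\fh}(\C,\C)\to\Ext_{\fl,\fh}(\C,\C)
\]
are the canonical maps of graded algebras $C^H\to C\to C\otimes_{C^H}\C$.

\medskip\noindent
\textbf{(Z)} \emph{Duality for Zuckerman functors} (\cite{EW}, see also
\cite[Theorem~4.10]{Ab}). For a simple reflection $s$ let $\Theta_s$ be
$\cL Z_s[-1]$ followed by the functor $D^b(\cO^s)\to D^b(\cO_0)$ induced by
inclusion. Then $\Theta_s$ is self-adjoint. As its right adjoint is
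$\star\,\Theta_s\star$, it commutes with $\star$.

\medskip\noindent
\textbf{(K)} \emph{Generalities on Koszul algebras} \cite[Section~2]{BGS}. A
positively graded algebra $B$ is Koszul if and only if $\Ext^n_B(B_0,B_0)$ is
pure of internal degree $n$ for all $n$. Then $E(B)=\Ext_B(B_0,B_0)$ is Koszul
and is the quadratic dual of $B$. If $B$ is also quasi-hereditary and standard
Koszul, then so is $E(B)$, for the opposite order \cite[Theorems~1--3]{ADL}.

\medskip
We also recall that the standard modules form a full exceptional sequence in
$D^b(\cO_G^H)$, with the costandard modules as the dual sequence. So each
object $X$ is an iterated extension of objects $X_x$, one for each $x$, where
$X_x$ is a sum of shifts of $\Delta_G^H(x)$. Applying $\Ext(-,\nabla_G^H(x))$
shows that
\begin{equation}\label{filt}
\Delta_G^H(x)[n]\text{ occurs in $X_x$ exactly }
\dim\Ext^n(X,\nabla_G^H(x))\text{ times.}
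\end{equation}

\subsection*{The natural grading}

For a word $\us=(s_1,\dots,s_k)$ in simple reflections put
\[
P_{\us}=\theta_{s_k}\cdots\theta_{s_1}\Delta(e),\qquad
D_{\us}=C\otimes_{C^{s_k}}\cdots C\otimes_{C^{s_1}}\C\langle k\rangle .
\]
Thus $D_{\us}$ is a graded version of $\V P_{\us}$. Recall that a
finite-dimensional graded indecomposable module remains indecomposable without
its grading, and that its grading is unique up to isomorphism and shift
\cite{GG}. If $\us$ is a reduced word for $w$, then $P_{\us}$ is the sum of
$P(w)$ and some $P(u)$ with $u<w$. Hence $D_{\us}$ is the sum of a graded
version $D(w)$ of $\V P(w)$ and shifts of some $D(u)$ with $u<w$.

For $w\in W_G$ we have $\theta^{out}P_G(w)\cong P(w)$. Hence $D(w)$, restricted
to $C^G$, is a sum of copies of $\V_GP_G(w)$. The latter module therefore has a
graded version $D_G(w)$, which we normalize by
$C\otimes_{C^G}D_G(w)\cong D(w)$. The natural grading is the resulting grading
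of $A_G=\End_{C^G}(D_G)$ and of its quotients $A_G^H$.

\section{Base change for homomorphisms and extensions}\label{s2}

Let $\eps_G=\sum_{w\in W_G}\eps_w\in A$. We use the same symbol for its image in
$A^H$.

\begin{proposition}\label{hom}
We have $\eps_GA\eps_G\cong C\otimes_{C^G}A_G$, and $\theta^{out}$ induces an
embedding of graded algebras $A_G^H\hookrightarrow\eps_GA^H\eps_G$. If $A$ is
positively graded, then so is $A_G^H$, and the embedding is bijective in
degrees $0$ and $1$.
\end{proposition}

\begin{proof}
Since $C$ is free over $C^G$,
\[
\eps_GA\eps_G=\End_C(C\otimes_{C^G}D_G)=C\otimes_{C^G}\End_{C^G}(D_G),
\]
and $\theta^{out}$ acts by $f\mapsto1\otimes f$. Using the basis of $C$ from
(S), we get all claims for trivial $H$. The kernels of $A_G\to A_G^H$ and
$A\to A^H$ consist of the morphisms killed by $Z_H$. The functor $\theta^{out}$
is faithful and commutes with $Z_H$, so $Z_Hf=0$ if and only if
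$Z_H\theta^{out}f=0$. This gives the embedding for every $H$. Surjectivity in
degrees $0$ and $1$ passes to quotients.
\end{proof}

\begin{proposition}\label{ext}
For $M,N\in D^b(\cO_G^H)$ we have $\Ext_{\cO_G^H}(M,N)=\Ext_{\fg,\fl}(M,N)$.
In particular, $C^H=\Ext_{\fg,\fl}(\C,\C)$ acts on this space by tensor product.
The inclusion $\cO_G^H\subset\cO_G$ induces a natural isomorphism of graded
$C$-modules
\begin{equation}\label{LH}
C\otimes_{C^H}\Ext_{\cO_G^H}(M,N)\overset{\sim}{\longrightarrow}
\Ext_{\cO_G}(M,N).
\end{equation}
\end{proposition}

\begin{proof}
For $y\in W_G^H$ let $F(y)$ be the finite-dimensional simple $\fl$-module of
highest weight $y\cdot\lambda$. Let $\fk\in\{\fl,\fh\}$ and let $V$ be an
$(\fl,\fk)$-module, inflated to $\fp$. As a $(\fp,\fk)$-module,
$\nabla_G^H(y)$ is coinduced from the $(\fl,\fk)$-module $F(y)$. Induction and
coinduction are exact, so Frobenius reciprocity, used twice, gives
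\begin{equation}\label{frob}
\Ext_{\fg,\fk}\big(U(\fg)\otimes_{U(\fp)}V,\nabla_G^H(y)\big)
\cong\Ext_{\fp,\fk}\big(V,\nabla_G^H(y)\big)\cong\Ext_{\fl,\fk}(V,F(y)).
\end{equation}
This isomorphism is restriction to $\fl$, followed by composition with the
$\fl$-maps $V\to U(\fg)\otimes_{U(\fp)}V$ and $\nabla_G^H(y)\to F(y)$. So it
respects the action of $\Ext_{\fg,\fk}(\C,\C)$, and also the passage from
$\fk=\fl$ to $\fk=\fh$.

Both assertions say that a natural map between cohomological bifunctors is
bijective. (For \eqref{LH} we use that $C$ is free over $C^H$, and the first
assertion for trivial $H$.) By the five lemma it suffices to take
$M=\Delta_G^H(x)$ and $N=\nabla_G^H(y)$, that is, $V=F(x)$.

For $\fk=\fl$, the right-hand side of \eqref{frob} is $\Hom_\fl(F(x),F(y))$,
placed in degree $0$. This equals $\Ext_{\cO_G^H}(M,N)$, which proves the first
assertion. For $\fk=\fh$ it is
$\Ext_{\fl,\fh}(\C,\C)\otimes\Hom_\fl(F(x),F(y))$, because the non-trivial
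simple summands of $F(x)^*\otimes F(y)$ have non-trivial central character.
Hence both sides of \eqref{LH} vanish for $x\ne y$. For $x=y$ the map is the
isomorphism $C\otimes_{C^H}\C\to\Ext_{\fl,\fh}(\C,\C)$ from (C).
\end{proof}

For trivial $H$ the first assertion is Delorme's Theorem \cite[6.15]{Hu}.
Formula \eqref{frob} also yields the following familiar fact.

\begin{lemma}\label{verma}
Let $x\in W_G^H$ and $u\in H$. Then $\cL Z_H$ maps the Verma module $M$ of
highest weight $ux\cdot\lambda$ to $\Delta_G^H(x)[\ell(u)]$.
\end{lemma}

\begin{proof}
By adjunction and \eqref{frob}, with $V$ a Verma module for $\fl$, the space
$\Ext_{\cO_G^H}(\cL Z_HM,\nabla_G^H(y))$ is the $ux\cdot\lambda$-weight space
of $\mathrm{H}^*(\fn_+\cap\fl,F(y))$. By Kostant's theorem it is zero for
$y\neq x$, and is $\C$ in degree $\ell(u)$ for $y=x$. Now apply \eqref{filt}.
\end{proof}

\section{Self-duality and Koszulity of the regular block}\label{s3}

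\begin{theorem}\label{reg}
There is an isomorphism of graded algebras $\Phi:A\to E$ such that
$\Phi(\eps_w)=\eps_{w^{-1}w_0}$. The algebra $A$ is Koszul and standard Koszul.
\end{theorem}

The proof is preceded by two lemmas on parity and a comparison with the modules
$D_{\us}$. We work in $D^b(\cO_0)$, without any grading. Call $X$ \emph{left
even} if $\Ext^n(X,\nabla(x))=0$ whenever $n\not\equiv\ell(x)$, and \emph{right
even} if $\Ext^n(\Delta(x),X)=0$ whenever $n\not\equiv\ell(x)$. Call it
\emph{even} if both hold. The two conditions are stable under extensions and
are exchanged by $\star$. The object $\Delta(x)[\ell(x)]$ is left even, and (KL)
says that $L(x)[\ell(x)]$ is even. By \eqref{filt},
\begin{equation}\label{odd}
\Ext^{\mathrm{odd}}(X,Y)=0\quad\text{if $X$ is left even and $Y$ is right even.}
\end{equation}

\begin{lemma}\label{lift}
If $Y$ is a shift of an even object, then the maps
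$\Ext(L(x),Y)\to\Ext(\Delta(x),Y)$ and $\Ext(Y,L(x))\to\Ext(Y,\nabla(x))$ are
surjective.
\end{lemma}

\begin{proof}
We may assume that $Y$ is even. Let $K$ be the radical of $\Delta(x)$. The map
$\Ext(L(x),\nabla)\to\Ext(\Delta(x),\nabla)=\C$ is onto, so $\Ext^n(K,\nabla(z))$
embeds into $\Ext^{n+1}(L(x),\nabla(z))$ for all $z$. Thus $K[\ell(x)+1]$ is
left even. If $\Ext^n(\Delta(x),Y)\neq0$, then $n\equiv\ell(x)$, and so
$\Ext^n(K,Y)=0$ by \eqref{odd}. This proves the first claim. The second is dual.
\end{proof}

For $x<sx$, Lemma~\ref{verma} gives
\begin{equation}\label{theta}
\Theta_s\Delta(sx)\cong\Theta_s\Delta(x)[1]\cong\Delta^s(x)=\Delta(x)/\Delta(sx).
\end{equation}

\begin{lemma}\label{summand}
\begin{enumerate}[(i)]
\item If $X$ is even, then so is $\Theta_sX[1]$.
\item If $x<sx$, then $L(x)$ is a direct summand of $\Theta_sL(sx)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x<sx$ the object $\Delta^s(x)[\ell(x)]$ is an extension of
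$\Delta(x)[\ell(x)]$ and $\Delta(sx)[\ell(sx)]$, hence left even. By
\eqref{filt} and \eqref{theta}, $\Theta_s[1]$ preserves left even objects. As
$\Theta_s$ commutes with $\star$, we get (i).

Put $Y=\Theta_sL(sx)$ and consider the composite
$a:\Delta(x)\to\Delta^s(x)\cong\Theta_s\Delta(sx)\to Y$. The cones of the two
arrows are $\Delta(sx)[1]$ and $\Theta_sK[1]$, where $K$ is the radical of
$\Delta(sx)$. Now $K$ is built from shifts of $\Delta(z)$ with
$\ell(z)\ge\ell(x)+2$. By \eqref{theta}, both cones are built from shifts of
$\Delta(z)$ with $\ell(z)>\ell(x)$, and so are killed by $\Ext(-,\nabla(x))$.
Hence there is $b:Y\to\nabla(x)$ with $ba\ne0$. By (i) and Lemma~\ref{lift},
both $a$ and $b$ factor through $L(x)$. The resulting composite
$L(x)\to Y\to L(x)$ is non-zero, hence invertible.
\end{proof}

Put $d=\ell(w_0)$ and $X_{\us}=\Theta_{s_k}\cdots\Theta_{s_1}L(w_0)$. Each
$X_{\us}$ is a shift of an even object. Since $L(e)$ is the trivial module,
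\[
\HH(X)=\Ext(L(e),X)\langle d\rangle
\]
is a graded module over $\Ext(L(e),L(e))=C$.

\begin{proposition}\label{ff}
For all words $\us$ and $\ut$ we have $\HH(X_{\us})\cong D_{\us}$, and the map
$\HH:\Ext(X_{\us},X_{\ut})\to\Hom_C(D_{\us},D_{\ut})$ is bijective.
\end{proposition}

\begin{proof}
By (Z), $\Theta_sX[-1]$ is the image in $D^b(\cO_0)$ of $RX$, where $R$ is right
adjoint to $D^b(\cO^s)\to D^b(\cO_0)$. The adjunction isomorphism
$\Ext_{\cO^s}(L(e),RX)\cong\Ext(L(e),X)$ is linear over
$\Ext_{\cO^s}(L(e),L(e))=C^s$. So \eqref{LH}, with $M=L(e)$ and $N=RX$, gives a
natural isomorphism
\begin{equation}\label{inter}
\HH(\Theta_sX)\cong C\otimes_{C^s}\HH(X)\langle1\rangle .
\end{equation}
Next, $L(w_0)=\Delta(w_0)=\nabla(w_0)$. Cutting the last term off the BGG
resolution of $L(e)$ gives a triangle
\begin{equation}\label{bgg}
Q\to L(e)\overset{g}{\to}L(w_0)[d]\to Q[1],
\end{equation}
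where $Q$ is an iterated extension of the $\Delta(x)[\ell(x)]$ with $x\ne w_0$.
Therefore $\HH(L(w_0))=\C$, and \eqref{inter} yields $\HH(X_{\us})\cong D_{\us}$.

\emph{Injectivity.} We show by induction on the length of $\us$ that $\HH$ is
injective on $\Ext(X_{\us},Y)$ for every even $Y$, and hence for its shifts.
Both $Q$ and $L(w_0)[d]$ are left even. By \eqref{odd}, the connecting maps
obtained by applying $\Ext(-,Y)$ to \eqref{bgg} vanish. So composition with $g$
is injective on $\Ext(L(w_0),Y)$, which settles the empty word. Now let
$f:\Theta_sX_{\us}\to Y[n]$ satisfy $\HH(f)=0$. Then $\HH(\Theta_sf)=0$ by
\eqref{inter}. The adjoint morphism $X_{\us}\to\Theta_sY[n]$ factors through
$\Theta_sf$, so $\HH$ kills it too. It is zero by induction and
Lemma~\ref{summand}(i). Thus $f=0$.

\emph{Dimensions.} Identify the Grothendieck group with $\Z W$ via
$[\Delta(x)]=x$. The basis $W$ is orthonormal for the Euler form $\chi$. The
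functor $\theta_s$ acts as right multiplication by $1+s$. By \eqref{theta},
$\Theta_s$ acts as left multiplication by $s-1$. Hence
\[
[P_{\us}]=(1+s_1)\cdots(1+s_k),\qquad[X_{\us}]=(s_k-1)\cdots(s_1-1)w_0,
\]
and the isometry $w\mapsto(-1)^{\ell(w)}w^{-1}w_0$ maps $[P_{\us}]$ to
$\pm[X_{\us}]$. Using \eqref{odd} and (S), we obtain
\[
\dim\Ext(X_{\us},X_{\ut})=|\chi(X_{\us},X_{\ut})|=\chi(P_{\us},P_{\ut})
=\dim\Hom_C(D_{\us},D_{\ut}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reg}]
Let $\us$ be a reduced word for $w$. By Lemma~\ref{summand}(ii),
$L(w^{-1}w_0)$ is a direct summand of $X_{\us}$. Proposition~\ref{ff} therefore
gives an isomorphism of graded algebras $E\cong\End_C(\HH L)$. It also shows
that $\HH L(w^{-1}w_0)$ is an indecomposable summand of $D_{\us}$. So this
module is $D(w)$ or a shift of some $D(u)$ with $u<w$. In the second case,
induction on $\ell(w)$ and full faithfulness would make $L(w^{-1}w_0)$ a shift
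of $L(u^{-1}w_0)$, which is absurd. Thus $\HH L(w^{-1}w_0)\cong D(w)$, and we
obtain $\Phi$.

In particular, $A$ is positively graded, with radical $A_{>0}$, and
\[
\dim A_{>0}/A_{>0}^2=\dim\Ext^1(L,L)=\dim E_1=\dim A_1 .
\]
Hence $A_1\cong A_{>0}/A_{>0}^2$. This means that $A$ is generated in degrees
$0$ and $1$, and that $\Ext^1(L,L)$ is pure of internal degree $1$. Then
$E\cong A$ is generated by $E_0$ and $E_1$ as well. So $\Ext^n(L,L)$ is pure of
internal degree $n$, and $A$ is Koszul (compare \cite[3.9]{BGS}).

By Lemma~\ref{lift}, $\Ext^n(\Delta,L)$ and $\Ext^n(L,\nabla)$ are graded
quotients of $\Ext^n(L,L)$. They are therefore pure of internal degree $n$,
which says that $A$ is standard Koszul.
\end{proof}

\section{Parabolic and singular blocks and their Koszulity}\label{s4}

All $A_G^H$ are now known to be positively graded, by Theorem~\ref{reg} and
Proposition~\ref{hom}. The two halves of the next lemma follow
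\cite[Lemma~2.2]{SVV} and \cite[Section~5]{Ma}, respectively.

\begin{lemma}\label{par}
If $A_G$ is Koszul and standard Koszul, then so is $A_G^H$.
\end{lemma}

\begin{proof}
The map $E_G^H\to E_G$ preserves internal degrees and is injective by
\eqref{LH}. So $A_G^H$ is Koszul. For $x\in W_G^H$, the functor $Z_H$ maps a
linear projective resolution of $\Delta_G(x)$ to a linear complex of projective
$A_G^H$-modules. This complex resolves $\Delta_G^H(x)$ by Lemma~\ref{verma} with
$u=e$. Dually, taking largest submodules in $\cO_G^H$ turns a linear injective
coresolution of $\nabla_G(x)$ into one of $\nabla_G^H(x)$.
\end{proof}

\begin{theorem}[Beilinson-Ginzburg-Soergel]\label{bgs}
The isomorphism $\Phi$ restricts to an isomorphism $A_G\cong E^G$.
\end{theorem}

\begin{proof}
We have $w\in W_G$ if and only if $w^{-1}w_0\in W^G$. So $\Phi$ identifies
$B=\eps_GA\eps_G$ with $\Ext_{\cO_0}(L^G,L^G)$. By Propositions~\ref{hom}
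and~\ref{ext}, both $A_G$ and $E^G$ are then graded subalgebras of $B$, and
\[
C\otimes_{C^G}A_G\cong B\cong C\otimes_{C^G}E^G
\]
as vector spaces. Thus $\dim A_G=\dim B/|G|=\dim E^G$.

The algebra $A^G$ is Koszul by Theorem~\ref{reg} and Lemma~\ref{par}, so $E^G$
is generated in degrees $0$ and $1$. By Proposition~\ref{hom}, $A_G$ contains
$B_0$ and $B_1$. Hence $E^G\subset A_G$, and the dimensions force equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
By Theorem~\ref{reg} and Lemma~\ref{par}, $A^G$ is Koszul and standard Koszul.
The map $w\mapsto w^{-1}w_0$ reverses the Bruhat order, so by (K) the same is
true for $A_G\cong E^G$. Lemma~\ref{par} now gives the claim for $A_G^H$.
\end{proof}

\section{Quadratic duals and Backelin's Theorem}\label{s5}

Let $B$ be a finite-dimensional positively graded algebra with $B_0$ a product
of copies of $\C$. Its quadratic dual $B^!$ is the tensor algebra of $B_1^*$
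over $B_0$, modulo the relations
\[
\varphi\circ\mu\in(B_1\otimes_{B_0}B_1)^*=B_1^*\otimes_{B_0}B_1^*,
\qquad\varphi\in B_2^*,
\]
where $\mu$ is the multiplication. Dualizing reverses the order of tensor
factors. With this convention, and for right modules, (K) reads $E(B)=B^!$ for
Koszul $B$. The following is a variant of \cite[Proposition~3.1]{Ma}.

\begin{lemma}\label{quad}
Let $\eps\in B_0$ be an idempotent. Let $B'\subset\eps B\eps$ be a graded
subalgebra containing $\eps B_0\eps$ and $\eps B_1\eps$. Then
$(B')^!\cong B^!/(1-\eps)$, by an isomorphism which is the identity in degree $0$.
\end{lemma}

\begin{proof}
Factoring out $1-\eps$ turns the tensor algebra of $B_1^*$ into that of
$(\eps B_1\eps)^*=(B_1')^*$. It turns each relation $\varphi\circ\mu$ into its
restriction to $B_1'\otimes_{B_0'}B_1'$. Since $B_2^*\to(B_2')^*$ is onto, these
restrictions are exactly the relations of $(B')^!$.
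\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Put $H'=w_0Hw_0$, so that $w\in W^H$ if and only if $w^{-1}w_0\in W_{H'}$. By
Proposition~\ref{hom}, Lemma~\ref{quad} applies to
$A_{H'}^G\subset\eps_{H'}A^G\eps_{H'}$. Both $A_{H'}^G$ and $A^G$ are Koszul by
part (i). Together with Theorem~\ref{bgs} this gives
\[
E_{H'}^G\cong E^G/(\eps_x:x\notin W_{H'})\cong A_G/(\eps_w:w\notin W^H)=A_G^H .
\]
These isomorphisms are graded and match $\eps_{w^{-1}w_0}$ with $\eps_w$.
\end{proof}

\begin{remark}
Proposition~\ref{hom} replaces Theorem~6.1(i) of the arXiv version of \cite{Ma}.
That statement describes $\eps_GA^H\eps_G$ as the tensor product over $\C$ of
$A_G^H$ and the coinvariant algebra of $G$, and is too strong. For
$\fg=\mathfrak{sl}_3$, $|G|=2$ and trivial $H$, it would give a non-zero element
of degree $2$ and square zero in $\eps_{w_0}A\eps_{w_0}=C$. But the only
quadratic relation of $C$ is a non-degenerate form in two variables, which is
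not a square. The tensor product has to be taken over $C^G$.
\end{remark}

\end{document}
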